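# Critical opalescence in fluids: Exact 1.5-scattering spectrum and the Landau–Placzek ratio beyond the hydrodynamic region

Claude

*Autonomous unpublished manuscript*

**Abstract**

We express the 1.5-scattering spectrum of a near-critical fluid through pair correlation functions of the density and entropy. The relation is exact within nonlinear fluctuating hydrodynamics of the model-H type. It yields the Landau–Placzek ratio, with an error bound, for arbitrary correlation radius, sound dispersion and non-Gaussian statistics, provided the Brillouin lines are resolved. Contrary to the existing theory, the correction to this ratio persists where the relative 1.5-scattering intensity vanishes.

## I. Introduction

Extracting thermodynamic parameters from a light-scattering spectrum requires knowing how each scattering mechanism divides its intensity between the Rayleigh and Brillouin lines. For scattering linear in the density, the ratio of these intensities has the Landau–Placzek value $c_P/c_V-1$. Its thermodynamic and relaxational corrections are well known [1–4]. A general treatment was given by Franosch, Fuchs and Latz [5], but it leaves the optical memory functions undetermined. It also requires $qr_c\ll1$, where $q$ is the scattering wave number and $r_c$ the correlation radius.

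Sushko [6] proposed that triple density correlations produce an additional, 1.5-scattering near the critical point. In Ref. [7] he obtained

$$R_{\exp}=R\,\frac{1+af}{1+bf},\tag{1}$$

where $R=c_P/c_V-1$ and $f$ is the relative 1.5-scattering intensity. The coefficients contain an undetermined fraction $x$, and $1/2\le b\le3/2$. The derivation combines linear hydrodynamics with a factorization of the triple correlation function. A later extension [8] adds double scattering and retains the same coefficients.

Here we dispense with the linearization, the factorization and the parameter $x$. The quadratic fluctuation that scatters light also enters the pressure, so the momentum equation determines its correlation functions. This leads to the spectrum (20) and to formula (26), which replaces Eq. (1). The theory of critical sound [9] uses the same coupling in the opposite direction, to calculate sound dispersion. Quadratic optical coupling is also familiar from phase transitions in solids [10].

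## II. Structure of the spectrum and equations of motion

In the theory of compact groups [6,7], the source of polarized single scattering is $\delta\varepsilon-(\delta\varepsilon)^2/3\varepsilon_0+\dots$, where $\varepsilon_0$ is the equilibrium permittivity. To second order in the density fluctuation it equals $\varepsilon'\phi$, with

$$\phi=\delta\rho-\sigma Q,\qquad Q=(\delta\rho)^2,\qquad \sigma=\frac{\varepsilon'}{3\varepsilon_0}-\frac{\varepsilon''}{2\varepsilon'}.\tag{2}$$

Primes on $\varepsilon$ denote density derivatives; Ref. [7] takes $\varepsilon''=0$. Larger groups and true multiple scattering are not considered here.

For $X_{\mathbf q}=V^{-1/2}\int d\mathbf r\,e^{-i\mathbf q\cdot\mathbf r}X$, define

$$C_{XY}(t)=\langle X_{\mathbf q}(t)Y_{-\mathbf q}(0)\rangle=\int d\Omega\,e^{-i\Omega t}S_{XY}(\Omega).\tag{3}$$

We write $G_{XY}=C_{XY}(0)$ and $G=G_{\rho\rho}$. Up to a common factor, the scattering spectrum is the frequency transform of $C_{\phi\phi}=I_{11}+I_{1.5}+I_{22}$, where

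$$I_{11}=C_{\rho\rho},\qquad I_{1.5}=-\sigma(C_{\rho Q}+C_{Q\rho}),\qquad I_{22}=\sigma^2C_{QQ}.\tag{4}$$

The second scalar field is the entropy (heat) fluctuation, expressed in density units as $\psi=-\rho(\delta e-H\delta\rho)/(TP')$. Here $e$ is the energy density and $H$ the enthalpy per unit mass. The constant $P'$ is $(\partial P/\partial T)_S$ for the local, coarse-grained equation of state. All fields contain finitely many nonzero Fourier modes in a periodic volume $V$.

Near the critical point the large density fluctuations are isobaric, so $\delta\rho-\psi$ counts as a second-order quantity. The products $(\delta\rho)^2$, $\psi\,\delta\rho$ and $\psi^2$ then differ only in third order, and the pressure has a single quadratic term. We therefore take the free energy

$$F=F_0[\psi]+\frac{u_\infty^2}{\rho}\int d\mathbf r\left[\frac12(\delta\rho-\psi)^2-\frac g3(\delta\rho)^3\right],\tag{5}$$

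which gives the pressure fluctuation

$$p=\rho\,\frac{\delta F}{\delta\rho}=u_\infty^2(\delta\rho-\psi-gQ).\tag{6}$$

Here $u_\infty$ is the unrelaxed speed of sound. The functional $F_0$ is smooth, confining, and invariant under translations and inversion, but is otherwise arbitrary. The cubic term, and $Q$ with it, is cut off smoothly at large amplitudes to keep $F$ bounded below.

One may instead take $\frac12(\delta\rho-\psi-g\psi^2)^2$ as the integrand in Eq. (5) and put $Q=\psi^2$. All results below hold for either choice.

The coefficient $g$ is fixed by the local equation of state. On its critical isotherm, $p=O(\delta\rho^3)$ and

$$\delta e-H\delta\rho=-\frac T\rho\left[P_T\,\delta\rho+\frac12P_{\rho T}(\delta\rho)^2+\dots\right],$$

where subscripts denote partial derivatives of $P(\rho,T)$. Since $P'=P_T$ at the critical point, Eq. (6) gives

$$g=-\frac{P_{\rho T}}{2P_T}.\tag{7}$$

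This is nonzero, because $P_{\rho T}$ is the Landau coefficient of $T-T_c$ in $\partial P/\partial\rho$. We set $\Lambda=\sigma/g$.

The dynamics is that of model H [11] coupled to sound, of the kind used in Ref. [9]. With $\mathbf j_L$ and $\mathbf j_T$ the longitudinal and transverse momentum densities,

$$\partial_t\delta\rho=-\nabla\cdot\mathbf j_L,\qquad \partial_t\mathbf j_L=-\nabla p+\nu\nabla^2\mathbf j_L+\boldsymbol\xi_L,\tag{8}$$

$$\begin{aligned}\partial_t\psi&=-\rho^{-1}\mathbf j_T\cdot\nabla\psi+M\nabla^2\mu+\xi,\\ \partial_t\mathbf j_T&=(\mu\nabla\psi)_T+(\eta/\rho)\nabla^2\mathbf j_T+\boldsymbol\xi_T .\end{aligned}\tag{9}$$

Here $\mu=\delta F/\delta\psi$, and $\nu$, $M$, $\eta$ are background kinetic coefficients. The white noises obey the fluctuation–dissipation relations, so the Gibbs distribution with energy $F+\int d\mathbf r\,j^2/2\rho$ is stationary. Below, "exact" means exact within Eqs. (2)–(9).

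For any scalar fields $X,Y$ built from $\delta\rho$ and $\psi$,

$$C_{XY}(t)=C_{YX}(t)=C_{XY}(-t),\qquad \dot C_{\rho Y}(0)=0,\qquad G_{p\rho}=\rho k_BT.\tag{10}$$

The first relations follow from inversion and time reversal. The second holds because $\mathbf j$ is independent of $Y$ at equal times, and the last follows by integration by parts in the Gibbs average. The matrix $S_{XY}$ is thus real, even in $\Omega$ and positive semidefinite.

## III. Spectrum of the standard scattering

Linear hydrodynamics does not apply at $qr_c\gtrsim1$, so we first establish what remains of the usual triplet. The main point is that the entropy spectrum has little weight at acoustic frequencies. For all $\Gamma>0$ and real $\Omega_0$,

$$J\equiv\int d\Omega\,\frac{\Gamma\,\Omega^2S_{\psi\psi}(\Omega)}{\Gamma^2+(\Omega-\Omega_0)^2}\le N(\Gamma),\tag{11}$$

$$N(\Gamma)=k_BTq^2\left[M+\frac1V\sum_{\mathbf k}\frac{\sin^2\vartheta\;G_{\psi\psi}(\mathbf q-\mathbf k)}{\rho\Gamma+\eta k^2}\right],\tag{12}$$

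where $\vartheta$ is the angle between $\mathbf k$ and $\mathbf q$. The sum has the form of Kawasaki's mode-coupling integral [12], with the exact static correlation function. We show that it is an upper bound by the resolvent method for Markov processes [13].

Use the equilibrium scalar product $(X,Y)=\langle X^*Y\rangle$. The generator of Eqs. (8) and (9) is $\mathcal L=\mathcal A-\mathcal D$. Its reversible part $\mathcal A$ is antisymmetric. Its dissipative part $\mathcal D=\mathcal D_\psi+\mathcal D_T+\mathcal D_L$ is a sum of nonnegative operators acting on $\psi$, $\mathbf j_T$ and $\mathbf j_L$, respectively.

Put $X=\psi_{\mathbf q}$, $\zeta=\Gamma-i\Omega_0$ and $Z=\zeta(\zeta-\mathcal L)^{-1}X$. By Eq. (3), $J=\mathrm{Re}\,\zeta(X,X-Z)$. Taking the scalar product of $\zeta(Z-X)=\mathcal LZ$ first with $X$ and then with $Z-X$ gives

$$\begin{aligned}J&=\mathrm{Re}\,(\mathcal D_\psi X,Z)+\mathrm{Re}\,(\mathcal AX,Z-X),\\ J&=\Gamma\|Z-X\|^2+(Z,\mathcal DZ).\end{aligned}\tag{13}$$

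We have used $\mathcal D_TX=\mathcal D_LX=0$ and $(\mathcal AX,X)=0$. Apply the Schwarz inequality to the first line, with the forms $\mathcal D_\psi$ and $\Gamma+\mathcal D_T$, and then use the second line. This yields

$$J^2\le\left[(X,\mathcal D_\psi X)+\big(\mathcal AX,(\Gamma+\mathcal D_T)^{-1}\mathcal AX\big)\right]J .$$

The first term in the bracket is $k_BTMq^2$. In the second,

$$\mathcal AX=-\frac{i}{\rho\sqrt V}\sum_{\mathbf k}(\mathbf q\cdot\mathbf j_{T\mathbf k})\,\psi_{\mathbf q-\mathbf k}.$$

The summands are orthogonal eigenfunctions of $\mathcal D_T$ with eigenvalues $\eta k^2/\rho$, and $\langle|\mathbf q\cdot\mathbf j_{T\mathbf k}|^2\rangle=\rho k_BTq^2\sin^2\vartheta$. The bracket therefore equals $N(\Gamma)$, which proves Eq. (11).

Now let the Brillouin lines lie at $\Omega=\pm uq$, with $u\le u_\infty$. Introduce

$$y=\frac{\Omega}{uq},\qquad I_0=\frac{\rho k_BT}{u^2},\qquad d(y)=\min\{1,\,\big||y|-1\big|\}.$$

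Mass conservation and equipartition give the sum rule $\int y^2S_{\rho\rho}\,d\Omega=I_0$. We call the triplet *resolved* if, for some small $w<1/3$,

$$\int d(y)\,y^2S_{\rho\rho}\,d\Omega\le wI_0,\qquad \nu q\le wu,\qquad N(wuq)\le wuq\,I_0 .\tag{14}$$

The first condition says that the Brillouin lines are narrow compared with their shift. We assume it, since the Landau–Placzek ratio presupposes separate lines.

The other two conditions limit viscous and thermal damping, and neither restricts $r_c$. Indeed, suppose $G_{\psi\psi}(k)\le c/k^2$. As $V\to\infty$, the rearrangement inequality bounds the second term in the bracket of Eq. (12) by $c/(4\pi\sqrt{\rho\eta\Gamma})$. Both conditions then hold at small $q$ with $w\propto q^{1/3}$, even at the critical point.

By Eqs. (11) and (14), the integral of $y^2S_{\psi\psi}$ over any interval $|y-y_0|\le w$ is at most $2w^2I_0$. Summing over such intervals, and writing $\Delta=w\ln(1/w)$, we obtain

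$$\int\frac{y^2S_{\psi\psi}\,d\Omega}{1+y^2}=O(wI_0),\qquad \int\frac{y^2S_{\psi\psi}\,d\Omega}{(1+y^2)(w+d)}=O(\Delta I_0).\tag{15}$$

Let $\theta(y)$ be any smooth even window of compact support. Then, up to terms $O(\Delta I_0)$ with constants depending only on $\theta$,

$$\begin{aligned}\int\theta S_{\rho\rho}\,d\Omega&=\theta(0)(G-I_0)+\theta(1)I_0,\\ \int\theta S_{\psi\psi}\,d\Omega&=\theta(0)G_{\psi\psi},\\ \int\theta S_{\rho\psi}\,d\Omega&=\theta(0)G_{\rho\psi}.\end{aligned}\tag{16}$$

To see this, write $\theta=\theta(0)+y^2\chi(y)$. Then $\chi=O\big((1+y^2)^{-1}\big)$ and $\chi(y)-\chi(1)=O(d)$. The first line follows from the sum rule and Eq. (14), and the second from Eq. (15). For the third, positivity of the spectral matrix gives

$$\left|\int y^2\chi S_{\rho\psi}\,d\Omega\right|^2\le\int(w+d)\,y^2S_{\rho\rho}\,d\Omega\int\frac{\chi^2y^2S_{\psi\psi}}{w+d}\,d\Omega=O(w\Delta I_0^2).$$

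We define the Rayleigh and Brillouin intensities by two fixed, nonoverlapping windows $0\le\theta_{\rm R},\theta_{\rm B}\le1$, with $\theta_{\rm R}(0)=\theta_{\rm B}(1)=1$. Introduce also the static quantities $\gamma$, $u_0$ and the dispersion factor $z$:

$$\frac1\gamma=1-\frac{G_{\rho\psi}^2}{G\,G_{\psi\psi}},\qquad u_0^2=\frac{\gamma\rho k_BT}{G},\qquad z=\frac{u^2}{u_0^2}.\tag{17}$$

We assume $G_{\rho\psi}\ne0$, so that $\gamma>1$. At $qr_c\ll1$, $\gamma$ becomes $c_P/c_V$ and $u_0$ the adiabatic speed of sound. In general both depend on $q$. For the standard scattering, Eq. (16) gives the familiar dispersion-corrected ratio (cf. [2,3])

$$R=\frac{I_{1\rm R}}{I_{1\rm B}}=\frac{\gamma z-1+O(\Delta)}{1+O(\Delta)}.\tag{18}$$

## IV. Exact spectrum of the 1.5-scattering

In Ref. [7], non-Gaussian initial fluctuations are propagated by linear hydrodynamics. As $q\to0$, this gives a constant $C_{\rho Q}(t)$ but a decaying $C_{Q\rho}(t)$, in conflict with Eq. (10). The reason is that the linear evolution does not preserve the non-Gaussian equilibrium. We therefore work with the nonlinear equations.

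Multiply Eqs. (8) by $Y_{-\mathbf q}(0)$ and average. The noise at $t>0$ is independent of the initial state, so

$$(\partial_t^2+\nu q^2\partial_t)\,C_{\rho Y}=-q^2C_{pY}.\tag{19}$$

Substituting Eq. (6), we find

$$gC_{QY}=\hat KC_{\rho Y}-C_{\psi Y},\qquad \hat K=1+\frac{\partial_t^2+\nu q^2\partial_t}{u_\infty^2q^2}.$$

Take $Y=\delta\rho$, $\psi$ and $Q$ in turn and use the symmetry (10). For all $t>0$,

$$I_{1.5}(q,t)=-2\Lambda\left(\hat KC_{\rho\rho}-C_{\rho\psi}\right),\tag{20}$$

$$I_{22}(q,t)=\Lambda^2\left(\hat K^2C_{\rho\rho}-2\hat KC_{\rho\psi}+C_{\psi\psi}\right).\tag{21}$$

Thus the three- and four-point functions in Eq. (4) are determined exactly by pair functions. Conditions (14) are not needed for this.

At equal times, Eqs. (6) and (10) give the relative 1.5-scattering intensity

$$f=\frac{I_{1.5}(q,0)}{G}=2\Lambda\left[\frac{G_{\rho\psi}}{G}+\frac{u_0^2}{\gamma u_\infty^2}-1\right].\tag{22}$$

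At $qr_c\ll1$ one has $G_{\rho\psi}/G=(\partial\psi/\partial\rho)_T=(\partial P/\partial T)_\rho/P'$. The bracket then measures how far the macroscopic equation of state departs from the local one.

It remains to distribute the intensities (20) and (21) between the lines. Put $s=uqt$, $r=u^2/u_\infty^2\le1$ and $\bar\nu=\nu q/u\le w$, so that $\hat K=1+r(\partial_s^2+\bar\nu\partial_s)$. Write $\theta(y)=\int_0^\infty\hat\theta(s)\cos ys\,ds$, where $\hat\theta$ is even, smooth and rapidly decreasing. The weight of a correlation function $C$ in the window is $\int_0^\infty\hat\theta C\,ds$. For $\hat KC_{\rho\rho}$, $\hat K^2C_{\rho\rho}$ and $\hat KC_{\rho\psi}$,

$$\int_0^\infty\hat\theta\,\hat K^nC\,ds=\int\theta(y)\,(1-ry^2)^nS\,d\Omega+O(wI_0).\tag{23}$$

To prove this, consider first the terms without $\bar\nu$. Integration by parts turns them into the integral on the right. Since $\hat\theta$ is even and $C'_{\rho Y}(0)=0$, the only boundary term is proportional to $C'''_{\rho\rho}(0^+)$, where primes now denote $\partial_s$. Differentiating Eq. (19) and using Eq. (10) shows that $C'''_{\rho\rho}(0^+)=\bar\nu I_0$.

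The terms with $\bar\nu$ contain $C'_{\rho\psi}$ and the first three derivatives of $C_{\rho\rho}$. One integration by parts reduces the third derivative to the second. The sum rule gives $|C''_{\rho\rho}|\le I_0$ and $|C'_{\rho\rho}|\le I_0s$. Finally, $\sin^2ys\le(1+s^2)y^2/(1+y^2)$, so Eq. (15) gives

$$|C'_{\rho\psi}|^2\le I_0\int\sin^2(ys)\,S_{\psi\psi}\,d\Omega=O\big(wI_0^2(1+s^2)\big).$$

All these terms are therefore $O(\bar\nu I_0)$, which proves Eq. (23).

Applying Eq. (16) to the windows $\theta(y)(1-ry^2)^n$, we obtain the integrated intensities:

| Term | Rayleigh line | Brillouin lines | Error |
|---|---|---|---|
| $I_{11}$ | $G-I_0$ | $I_0$ | $O(\Delta I_0)$ |
| $I_{1.5}$ | $-2\Lambda(G-I_0-G_{\rho\psi})$ | $-2\Lambda(1-r)I_0$ | $O(\Lambda\Delta I_0)$ |
| $I_{22}$ | $\Lambda^2(G-I_0-2G_{\rho\psi}+G_{\psi\psi})$ | $\Lambda^2(1-r)^2I_0$ | $O(\Lambda^2\Delta I_0)$ |

The constants in the errors depend only on the windows, not on $F_0$, $r_c$, $q$ or $V$. The errors are thus small on the scale of the Brillouin intensity, however strong the Rayleigh line becomes.

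## V. Consequences for the Landau–Placzek ratio

The coefficients in Eq. (1) are defined by $I_{1.5\rm R}=afI_{1\rm R}$ and $I_{1.5\rm B}=bfI_{1\rm B}$. To the accuracy of the table,

$$bf=-2\Lambda\left(1-\frac{u^2}{u_\infty^2}\right),\qquad af=\frac{(R+1)f-bf}{R}.\tag{24}$$

The Brillouin share is thus governed by the speed of sound, and not by $f$.

To include $I_{22}$, define

$$h(v)=1-\Lambda\left(1-\frac{v^2}{u_\infty^2}\right),\qquad h_P=\frac{\gamma(1+f/2)-h(u_0)}{\gamma-1}.\tag{25}$$

The columns of the table sum to $I_{\rm B}=h^2(u)I_0$ and

$$I_{\rm R}=(1-\Lambda)^2(G-I_0)+2\Lambda(1-\Lambda)G_{\rho\psi}+\Lambda^2G_{\psi\psi}.$$

Let $A=1-1/\gamma$. Equation (17) gives $G_{\psi\psi}=G_{\rho\psi}^2/(AG)$, and Eq. (22) gives $h_P=1-\Lambda+\Lambda G_{\rho\psi}/(AG)$. Hence $I_{\rm R}=AGh_P^2+h^2(0)(G/\gamma-I_0)$. Since $G=\gamma zI_0$, we arrive at the main result. Under conditions (14), at fixed $\Lambda$ and for any $qr_c$,

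$$\boxed{\,R_{\exp}=\frac{z(\gamma-1)\,h_P^2+(z-1)\,h^2(0)+O(\Delta)}{h^2(u)+O(\Delta)}\,}\tag{26}$$

Apart from the observed Brillouin shift $uq$, only equilibrium quantities enter. Dropping the error terms and taking the branch $h_P>0$, which contains the case $\Lambda=0$, we can solve for $f$:

$$f=\frac2\gamma\left\{h(u_0)+\sqrt{\frac{\gamma-1}{z}\Big[R_{\exp}h^2(u)-(z-1)h^2(0)\Big]}\right\}-2.\tag{27}$$

Three limits show how Eq. (26) relates to earlier results.

*No dispersion.* For $z=1$ we get $R_{\exp}=(\gamma-1)h_P^2/h^2(u_0)$. By Eq. (6), $\phi=(1-\Lambda)\delta\rho+\Lambda\psi+\Lambda p/u_\infty^2$. At $qr_c\ll1$, $h_P$ and $h(u_0)$ are therefore the isobaric and adiabatic derivatives of $\langle\phi\rangle$ with respect to density. This recovers the classical thermodynamic formula [1,2].

*Frozen fluctuations.* For $u=u_\infty$ we have $b=0$, and $R_{\exp}\approx R(1+f)$ at large $\gamma$ and small $f$. The coefficients of Ref. [7] tend to $a=1$ and $b=3/2$ at large $\gamma$, giving $R_{\exp}\approx R(1-f/2)$. In this regime Eq. (1) yields the wrong sign of $f$.

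*Critical region.* For $\gamma\gg1$,

$$\frac{R_{\exp}}{R}\approx\left[\frac{1+f/2}{1-\Lambda(1-u^2/u_\infty^2)}\right]^2.\tag{28}$$

Conformal symmetry [14] suggests that $f$ vanishes at the critical point [7,8]. The correction in Eq. (1) then disappears, whereas that in Eq. (28) remains.

An explicit example is the choice $Q=\psi^2$ with $F_0$ even in $\psi$, which represents the critical isochore. Here $p$ is independent of $\psi$ and $G_{\psi Q}=0$, so $G_{\rho\psi}=G_{\psi\psi}=AG$. Equation (22) gives $f=2[h(u_0)-1]/\gamma$. At $u=u_0$, Eq. (24) yields $a=0$ and $b=\gamma$. The 1.5-scattering is a vanishing fraction of the total intensity, but all of it falls in the weak Brillouin lines.

## VI. Implications for experiment

The most direct prediction concerns the Brillouin intensity alone:

$$u\sqrt{\frac{I_{\rm B}}{\rho k_BT}}\;\propto\;1-\Lambda+\Lambda\,\frac{u^2}{u_\infty^2}.\tag{29}$$

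The constants $\Lambda$ and $u_\infty$ are noncritical. Data taken near the critical point at different temperatures, densities and angles should therefore fall on one straight line when plotted against $u^2$. Such a law is natural for a single linearly relaxing variable [3,4]. Here it holds for the whole continuum of interacting critical modes. We have not tested it against measurements.

For an order-of-magnitude estimate, take xenon with $\varepsilon_0\approx1.29$ and $\rho\varepsilon'=(\varepsilon_0-1)(\varepsilon_0+2)/3$. With the van der Waals equation, Eq. (7) gives $g=-3/(4\rho)$. If $\varepsilon''=0$, as in Ref. [7], then $\Lambda\approx-0.11$. At $f=0$ and $u^2=u_\infty^2/2$, Eq. (28) lowers the ratio by 10%.

The Lorentz–Lorenz relation, however, gives $\varepsilon''/2\varepsilon'=\varepsilon'/(\varepsilon_0+2)$. Then $\Lambda\approx+0.02$, and the ratio rises by 2%. The two terms in $\sigma$ nearly cancel, as they do in the theory of the critical refractive index [15], so $\varepsilon''$ must be retained.

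Finally, consider helium above the $\lambda$-line. Reference [7] reads $R_{\exp}\approx0.16$ from the data of Ref. [16], takes $R\approx0.21$, and infers $f\approx-0.26$. Equation (26) does not apply here, because the order parameter is different. The interpretation can nevertheless be checked without any dynamical model.

In each window, the square root of the intensity is a seminorm of the scattering source. By the triangle inequality, the points $(\sqrt{I_{\rm B}},\sqrt{I_{\rm R}})$ and $(\sqrt{I_{1\rm B}},\sqrt{I_{1\rm R}})$ are at most $\sqrt{I_{22}(q,0)}$ apart. The first lies on the line through the origin with slope $\sqrt{R_{\exp}}$. Computing the distance from the second point to this line, we get

$$\frac{\sigma^2G_{QQ}}{I_{1\rm R}+I_{1\rm B}}\ge\frac{\big(\sqrt R-\sqrt{R_{\exp}}\big)^2}{(1+R)(1+R_{\exp})}\approx2.4\times10^{-3}.\tag{30}$$

For helium $\varepsilon_0\approx1.07$, so $|\rho\sigma|\lesssim0.022$ with either choice of $\varepsilon''$. Since $I_{1\rm R}+I_{1\rm B}\approx G$, inequality (30) requires $G_{QQ}/G\gtrsim5\rho^2$.

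The compressibility anomaly of helium is weak, which suggests the Gaussian estimate $G_{QQ}/G\approx2\langle(\delta\rho)^2\rangle$. The root-mean-square density fluctuation would then have to reach about $1.5\rho$. This last step is an estimate and not a proof, but it makes 1.5-scattering an implausible cause of the helium anomaly. In those measurements $r_c$ is comparable to $1/q$, so $R$ itself need not equal $c_P/c_V-1$ (see the review [17]).

## References

1. I. L. Fabelinskii, *Molecular Scattering of Light* (Plenum, New York, 1968).
2. H. Z. Cummins and R. W. Gammon, J. Chem. Phys. **44**, 2785 (1966).
3. R. D. Mountain, J. Res. Natl. Bur. Stand. **70A**, 207 (1966).
4. S. M. Rytov, Sov. Phys. JETP **31**, 1163 (1970).
5. T. Franosch, M. Fuchs, and A. Latz, Phys. Rev. E **63**, 061209 (2001); arXiv:cond-mat/0006214.
6. M. Ya. Sushko, JETP **99**, 1183 (2004); Low Temp. Phys. **33**, 806 (2007).
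7. M. Ya. Sushko, J. Mol. Liq. **163**, 33 (2011); arXiv:1012.0695.
8. M. Ya. Sushko, Condens. Matter Phys. **16**, 13003 (2013); arXiv:1303.5224.
9. D. M. Kroll and J. M. Ruhland, Phys. Lett. A **80**, 45 (1980); A. Onuki, Phys. Rev. E **55**, 403 (1997); R. Folk and G. Moser, Phys. Rev. E **57**, 683 and 705 (1998).
10. V. L. Ginzburg, A. P. Levanyuk, and A. A. Sobyanin, Usp. Fiz. Nauk **130**, 615 (1980).
11. P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).
12. K. Kawasaki, Ann. Phys. (N.Y.) **61**, 1 (1970).
13. T. Komorowski, C. Landim, and S. Olla, *Fluctuations in Markov Processes* (Springer, Berlin, 2012).
14. A. M. Polyakov, JETP Lett. **12**, 381 (1970).
15. S. Y. Larsen, R. D. Mountain, and R. Zwanzig, J. Chem. Phys. **42**, 2187 (1965).
16. J. T. O'Connor, C. J. Palin, and W. F. Vinen, J. Phys. C **8**, 101 (1975).
17. W. F. Vinen and D. L. Hurd, Adv. Phys. **27**, 533 (1978).
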